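\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper, right=20mm, left=20mm, top=25mm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
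\newcommand{\id}{\mathrm{id}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Cmin}{C_{\mathrm{min}}}
\newcommand{\Cdot}{\boldsymbol{\cdot}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title[Tilting complexes and Richardson varieties]{Minimal tilting complexes and the intersection cohomology of Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$. We prove that the multiplicities of indecomposable tilting modules in the minimal tilting complexes of simple modules and Weyl modules are mod $p$ intersection Betti numbers of Richardson varieties in an affine Grassmannian, with coefficients in an Artin--Schreier local system. This holds for every prime and for all highest weights. We give two applications for $p>h+1$, where $h$ is the Coxeter number. We decide when Gruber's upper bound for these multiplicities is attained on an order ideal of the principal block, which gives a new characterization of Lusztig's character formula. We also show that morphisms in the derived category modulo negligible tilting modules are given by the homology of the double loop space of a compact Lie group.
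\end{abstract}

\maketitle

\section*{Introduction}

Every object $M$ of a highest weight category is quasi-isomorphic to a bounded complex of tilting objects, and among these complexes there is a smallest one, the \emph{minimal tilting complex} $\Cmin(M)$. These complexes were investigated by J.~Gruber in \cite{Gruber}. They have since been applied to tensor products \cite{GruberLinkage} and related to tilting shells \cite{BNPS}. For category $\mathcal{O}$ and for quantum groups at roots of unity, Gruber expressed the terms of $\Cmin(M)$ through Kazhdan--Lusztig polynomials when $M$ is standard or simple. His method rests on parity vanishing for $\Ext$-groups, and without it he obtains only an upper bound for simple objects. This leaves open the case of algebraic groups in positive characteristic, where parity vanishing fails and Kazhdan--Lusztig polynomials give the wrong answer. In this article, we prove an exact formula for algebraic groups, with no restriction on the characteristic or on the highest weights.

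Let $G$ be a simply connected simple algebraic group over $\kk=\overline{\F}_p$, with Coxeter number $h$, and let $\Rep(G)$ be its category of finite-dimensional rational modules. We write $Q\subseteq X$ for the root lattice and the weight lattice, $X^+$ for the set of dominant weights and $\rho$ for the sum of the fundamental weights. To $\lambda\in X^+$ belong the simple module $L(\lambda)$, the Weyl module $\Delta(\lambda)$, the induced module $\nabla(\lambda)$ and the indecomposable tilting module $T(\lambda)$. The multiplicity of $T(\mu)$ as a direct summand of the term of $\Cmin(M)$ in degree $i$ is denoted by $[\Cmin(M)_i:T(\mu)]_\oplus$.

The affine Grassmannian $\Gr$ of the Langlands dual group of $G$ is partitioned into Schubert cells $Y_x$, and also into opposite Schubert cells $Y^x$, both indexed by $x\in X$. We consider the projective \emph{Richardson variety} and its affine open subset
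\[ R_x^y=\overline{Y_x\cap Y^y} \qquad\text{and}\qquad A_x^y=R_x^y\cap Y_x . \]
For $x\in\rho+X^+$, the Whittaker character of the Iwahori subgroup defines a linear function on the affine space $Y_x$, and hence an Artin--Schreier local system $\cL_x$ of rank one over $\kk$. Intersection cohomology will be indexed so that the middle degree is zero. Our main result is the following; see Theorem \ref{thm:main}, which also contains a formula for arbitrary $G$-modules.

\begin{Theorem*}
For every prime $p$, all $\lambda,\mu\in X^+$ and all $i\in\Z$, we have
\begin{align*}
[\Cmin(L(\lambda))_i:T(\mu)]_\oplus&=\dim \IH^i\big(R_{\lambda+\rho}^{\mu+\rho},\cL_{\lambda+\rho}\big),\\
[\Cmin(\Delta(\lambda))_i:T(\mu)]_\oplus&=\dim \IH^i_c\big(A_{\lambda+\rho}^{\mu+\rho},\cL_{\lambda+\rho}\big).
\end{align*}
\end{Theorem*}

So the answer involves mod $p$ intersection cohomology, and not the parity sheaves that govern the characters of tilting modules \cite{RW}. The proof uses neither purity nor parity vanishing.

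For regular weights, one can use much smaller varieties and constant coefficients. This relies on the Finkelberg--Mirkovi\'c equivalence, which R.~Bezrukavnikov and S.~Riche \cite{BR} established under the assumption
\begin{equation}\tag{$*$}\label{eq:p}
p>h,\qquad p\neq19\text{ in type }\mathrm{E}_7,\qquad p\neq31\text{ in type }\mathrm{E}_8 .
\end{equation}
Let $W$ be the Weyl group, let $W_p=Q\rtimes W$ act on $X$ by the $p$-dilated dot action, and let $C_p$ be the open fundamental alcove. We write $W^+$ for the set of $x\in W_p$ of minimal length in $Wx$. This set labels the cells in the neutral component of $\Gr$. The next result is part of Theorem \ref{thm:regular}.

\begin{Theorem*}
Suppose that \eqref{eq:p} holds. For $\lambda\in C_p\cap X$, $x,y\in W^+$ and $i\in\Z$, we have
\[ [\Cmin(L(x\Cdot\lambda))_i:T(y\Cdot\lambda)]_\oplus=\dim\IH^i(R_x^y,\kk),\qquad [\Cmin(\Delta(x\Cdot\lambda))_i:T(y\Cdot\lambda)]_\oplus=\dim\IH^i_c(A_x^y,\kk). \]
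\end{Theorem*}

Our first application concerns Gruber's upper bound. For $x,y,z\in W^+$, set
\begin{gather*}
a_{z,x}=\sum_i\dim\Ext_G^i\big(L(x\Cdot0),\nabla(z\Cdot0)\big)\, v^i,\qquad
b_{z,y}=\sum_i[\Cmin(\Delta(z\Cdot0))_i:T(y\Cdot0)]_\oplus\, v^i,\\
c_{x,y}=\sum_i[\Cmin(L(x\Cdot0))_i:T(y\Cdot0)]_\oplus\, v^i ,
\end{gather*}
and let a bar denote the substitution $v\mapsto v^{-1}$. By \cite[Lemma 3.1 and Proposition 3.3]{Gruber}, we have $c_{x,y}\leq\sum_z\overline{a_{z,x}}\cdot b_{z,y}$ coefficientwise. We call the pair $(x,y)$ \emph{sharp} if equality holds. Let $m_{z,x}$ and $n^{z,y}$ be the spherical and the inverse anti-spherical Kazhdan--Lusztig polynomials of \cite{Soergel}. \emph{Lusztig's formula} for $x$ is the equality $\ch L(x\Cdot0)=\sum_z m_{z,x}(-1)\ch\Delta(z\Cdot0)$. In Theorem \ref{thm:sharp}, we prove the following.

\begin{Theorem*}
Suppose that \eqref{eq:p} holds and let $\Gamma\subseteq W^+$ be a finite order ideal for the Bruhat order.
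\begin{enumerate}
\item The pairs $(x,e)$ are sharp for all $x\in\Gamma$ if and only if Lusztig's formula holds for all $x\in\Gamma$.
\item All pairs in $\Gamma\times\Gamma$ are sharp if and only if $a_{z,x}=m_{z,x}$ and $b_{z,y}=n^{z,y}$ for all $x,y,z\in\Gamma$.
\end{enumerate}
\end{Theorem*}

Thus the bound is attained on an order ideal precisely when Gruber's formulas for quantum groups, together with the Kazhdan--Lusztig formula for $\Ext$-groups, remain valid there. For every $G$ and $p$ as in \eqref{eq:p}, the bound is strict for infinitely many simple modules (Corollary \ref{cor:strict}).

The second application concerns the \emph{negligible} tilting modules, that is, the direct sums of modules $T(\mu)$ with $\mu\notin C_p$. The additive quotient of the category of tilting modules by the negligible ones is the semisimple Verlinde category. We compute the morphisms in its derived counterpart, the Verdier quotient of $\cD=D^b(\Rep(G))$ by the thick subcategory $\cN$ that the negligible tilting modules generate. This quotient is generated by the modules $L(\lambda)=T(\lambda)$ with $\lambda\in C_p\cap X$. Let $K$ be the simply connected compact Lie group whose root system is dual to that of $G$, and let $\kappa_1,\ldots,\kappa_r$ be the exponents of $W$. The following is Theorem \ref{thm:loop}.

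\begin{Theorem*}
Suppose that \eqref{eq:p} holds. For $\lambda,\mu\in C_p\cap X$ and $i\in\Z$, the space $\Hom_{\cD/\cN}(L(\lambda),L(\mu)[-i])$ is zero if $\lambda\neq\mu$, and it is isomorphic to the homology $H_i(\Omega^2K,\kk)$ of the double loop space of $K$ if $\lambda=\mu$. In particular,
\[ \sum_{i}\dim\Hom_{\cD/\cN}(\kk,\kk[-i])\, v^i=\prod_{j=1}^r\prod_{n\geq0}\frac{1+v^{2\kappa_jp^n-1}}{1-v^{2\kappa_jp^{n+1}-2}} . \]
\end{Theorem*}

Let us describe the method and its sources. We restrict a perverse sheaf to an opposite cell $Y^y$, take the intermediate extension, and pass to hypercohomology. Intermediate extension is not exact in general. Here it is, because the two cell decompositions are locally the two factors of a product. This product structure is taken from A.~Knutson, A.~Woo and A.~Yong \cite{KWY}, who refine a lemma of \cite{KL}. The idea that tilting sheaves are dual to simple sheaves for the opposite stratification comes from geometric Ringel duality \cite{BBM,Yun}. It is particularly visible in D.~Nadler's formula \cite{Nadler} for the summands of certain tilting sheaves on flag varieties. The passage to $G$-modules for all primes uses the Iwahori--Whittaker model of \cite{BGMRR}.

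Richardson varieties have appeared in related problems. Their rational intersection cohomology was computed in \cite{Proudfoot,DL}, and for regular blocks of category $\mathcal O$ the analogue of our second theorem follows by comparing that computation with \cite{Gruber}. J.~Baine and C.~Hone \cite{BH} treat the inverse problem on finite flag varieties: they express the composition multiplicities of tilting sheaves through products of parity sheaves on Langlands dual Richardson varieties. For $y=e$ our construction is just hypercohomology. A different, conjectural description of that functor is proposed in \cite{BFRSW}, and we do not address it. We also stress that our first two theorems are geometric formulas. They do not come with a recursion like the one for Kazhdan--Lusztig polynomials.

The article is organized as follows. Section \ref{sec:prelim} collects the background on tilting complexes and on the affine Grassmannian. In Section \ref{sec:functors}, we construct the functors that compute the terms of minimal tilting complexes, and in Section \ref{sec:simple} we evaluate them on Weyl modules and simple modules. The two applications are proved in Section \ref{sec:applications}.

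\section{Preliminaries}\label{sec:prelim}

\subsection{Minimal tilting complexes}

We use the conventions of \cite[Sections 1 and 2]{Gruber}. Let $\mathcal C$ be a highest weight category with lower finite weight poset, and with standard, costandard and indecomposable tilting objects $\Delta_y$, $\nabla_y$ and $T_y$. There is a monomorphism $\Delta_y\to T_y$ whose cokernel has a $\Delta$-filtration, and an epimorphism $T_y\to\nabla_y$ whose kernel has a $\nabla$-filtration. Since $\Ext^1(\Delta_x,\nabla_z)=0$ for all $x$ and $z$, any morphism from $\Delta_y$ to a tilting object extends to $T_y$, and any morphism from a tilting object to $\nabla_y$ lifts to $T_y$.

The functor $K^b(\Tilt(\mathcal C))\to D^b(\mathcal C)$ is an equivalence. A complex of tilting objects is \emph{minimal} if no component of a differential between indecomposable summands is an isomorphism. Each object $M$ of $D^b(\mathcal C)$ is isomorphic to a unique minimal bounded complex $\Cmin(M)$ of tilting objects, and $\Cmin(M)$ is a direct summand of every bounded complex of tilting objects that represents $M$.

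\subsection{The affine Grassmannian}

Fix a prime $q\neq p$ that does not divide $|X/Q|$ and set $\F=\overline{\F}_q$. Let $H$ be the Langlands dual group of $G$ over $\F$, so that $X$ is the cocharacter lattice of a maximal torus of $H$. Let $U$ and $U^-$ be the maximal unipotent subgroups for the positive and the negative roots. We write $I\subseteq H[[t]]$ for the preimage of $U$ under $t\mapsto0$, and $I^-\subseteq H[t^{-1}]$ for the preimage of $U^-$ under $t^{-1}\mapsto0$. In $\Gr=H((t))/H[[t]]$, we set
\[ o_x=t^xH[[t]],\qquad Y_x=I\cdot o_x,\qquad Y^x=I^-\cdot o_x,\qquad d(x)=\dim Y_x \]
for $x\in X$, and we write $y\preceq x$ if $Y_y\subseteq\overline{Y_x}$. Let $J$ be the kernel of $H[t^{-1}]\to H$ and set
\[ J_z=t^zJt^{-z},\qquad J_z^+=J_z\cap I,\qquad J_z^-=J_z\cap I^- . \]
We need the following standard facts; see \cite{Faltings}, \cite[Section 3]{dCHL} and \cite[Chapter VII]{Kumar}.
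\begin{description}[labelindent=.2cm]
\item[(G1)] Each of the families $(Y_x)_{x\in X}$ and $(Y^x)_{x\in X}$ is a partition of $\Gr$. The cell $Y_x$ is an affine space with projective closure, and $Y_x\cap Y^y\neq\varnothing$ if and only if $y\preceq x$.
\item[(G2)] The map $g\mapsto g\cdot o_z$ identifies $J_z$ with an open subset $O_z$ of $\Gr$, the group $J_z^+$ with $Y_z$, and the ind-affine group $J_z^-$ with $Y^z$. Multiplication gives isomorphisms $J_z^+\times J_z^-\to J_z$ and $J_z^-\times J_z^+\to J_z$.
\end{description}
In particular, the sets $O_z$ cover $\Gr$. The next lemma is the affine version of the chart in \cite{KWY}.

\begin{Lemma}\label{lem:chart}
For $z\in X$, there is an isomorphism $O_z\cong Y_z\times Y^z$ which, for all $x,y\in X$, identifies
\[ Y_x\cap O_z\ \text{ with }\ Y_z\times(Y_x\cap Y^z)\qquad\text{and}\qquad Y^y\cap O_z\ \text{ with }\ (Y_z\cap Y^y)\times Y^z . \]
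Its second component sends $a\cdot\xi$ to $\xi$, for $a\in J_z^+$ and $\xi\in Y^z$.
\end{Lemma}
\begin{proof}
Write $g\in J_z$ as $g=ab=b'a'$ with $a,a'\in J_z^+$ and $b,b'\in J_z^-$, and send $g\cdot o_z$ to $(a'\cdot o_z,b\cdot o_z)$. Given $a'$ and $b$, the equation $a'b^{-1}=b'^{-1}a$ determines $a$ and $b'$ by (G2), and this defines the inverse morphism. The point $g\cdot o_z$ lies in the $I$-orbit of $b\cdot o_z$ and in the $I^-$-orbit of $a'\cdot o_z$, which gives the two identifications.
\end{proof}

We use these isomorphisms as identifications from now on. For $y\preceq x$, the product $Y_y\times(Y_x\cap Y^y)$ is a non-empty open subset of $Y_x$. Hence $Y_x\cap Y^y$ is smooth and irreducible of dimension $d(x)-d(y)$; in particular $Y_y\cap Y^y=\{o_y\}$. The variety $Y_x\cap Y^y$ is also affine, being the intersection of the affine subvarieties $Y_x$ and $\overline{Y_x}\cap Y^y$ of $\overline{Y_x}$. Its closure in $\Gr$ is $R_x^y$ and its closure in $Y_x$ is $A_x^y$. Both are empty unless $y\preceq x$.

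\subsection{Perverse sheaves}

We work with \'etale sheaves of $\kk$-vector spaces. All complexes are supported on finite-dimensional subvarieties, all functors are derived, and $\HH^i$ denotes hypercohomology on $\Gr$. If $\cL$ is a local system on a smooth dense open subset of an irreducible variety $Z$, then $\IC(Z,\cL)$ is the intermediate extension of $\cL[\dim Z]$, and
\[ \IH^i(Z,\cL)=H^i\big(Z,\IC(Z,\cL)\big),\qquad \IH_c^i(Z,\cL)=H_c^i\big(Z,\IC(Z,\cL)\big). \]
For $Z=R_x^y$ or $Z=A_x^y$, the open subset is $Y_x\cap Y^y$. We use three general results.
\begin{description}[labelindent=.2cm]
\item[(P1)] If $\cF$ is a perverse sheaf on an affine variety $Z$, then $H^i(Z,\cF)=0$ for $i>0$ and $H_c^i(Z,\cF)=0$ for $i<0$ \cite[4.1.1--4.1.2]{BBD}. The functors $\iota_!$ and $\iota_*$ for an affine immersion $\iota$ preserve perverse sheaves \cite[4.1.3]{BBD}.
\item[(P2)] The external product $\boxtimes$ commutes with both direct images and both inverse images, and it is exact in each variable on perverse sheaves \cite[4.2.7--4.2.8]{BBD}.
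\item[(P3)] Let $\Gm$ act on an affine variety $Z$ and contract it to a point, with inclusion $i$. For a $\Gm$-equivariant complex $\cF$, the maps $i^!\cF\to R\Gamma_c(Z,\cF)$ and $R\Gamma(Z,\cF)\to i^*\cF$ are isomorphisms \cite[Lemma 6]{Braden}. The same then holds for iterated extensions of such complexes.
\end{description}

Fix a non-trivial Artin--Schreier local system $\cL_{\mathrm{AS}}$ on $\Ga$. Let $\chi\colon I\to\Ga$ be either the zero character or the \emph{Whittaker character} $\chi_{\mathrm{Wh}}$, which is the composition of $I\to U$ with the sum of the projections onto the simple root subgroups. Set $X_\chi=X$ in the first case and $X_\chi=\rho+X^+$ in the second. For $x\in X_\chi$, the function $g\cdot o_x\mapsto\chi(g)$ on $Y_x$ is well defined, and $\cL_x$ denotes the pullback of $\cL_{\mathrm{AS}}$ along it. So $\cL_x$ is constant for $\chi=0$.

Let $\cP_\chi$ be the category of $(I,\chi^*\cL_{\mathrm{AS}})$-equivariant perverse sheaves on $\Gr$. By \cite[Section 3.3]{BGS} and \cite[Section 3]{BGMRR}, it is a highest weight category with weight poset $(X_\chi,\preceq)$. Writing $i_x\colon Y_x\to\Gr$ for the inclusion, its standard, costandard and simple objects are
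\[ \Delta_x=i_{x!}\cL_x[d(x)],\qquad\nabla_x=i_{x*}\cL_x[d(x)],\qquad\IC_x=\IC(\overline{Y_x},\cL_x). \]
Its indecomposable tilting objects will be denoted by $\cT_x$. We regard bounded complexes of perverse sheaves as constructible complexes via the realization functor of \cite[Section 3.1]{BBD}. This identifies $D^b(\cP_0)$ with the category of complexes whose cohomology sheaves are constant along the cells $Y_x$ \cite[Corollary 3.3.2]{BGS}.

\subsection{Two geometric models}

The first model combines the geometric Satake equivalence \cite{MV} with the main theorem of \cite{BGMRR}. It is valid for every $p$.

\begin{Theorem}[Bezrukavnikov--Gaitsgory--Mirkovi\'c--Riche--Rider]\label{thm:IW}
There is an equivalence of abelian categories $\Phi\colon\Rep(G)\to\cP_{\chi_{\mathrm{Wh}}}$ which sends $\Delta(\lambda)$ to $\Delta_{\lambda+\rho}$ and $\nabla(\lambda)$ to $\nabla_{\lambda+\rho}$ for all $\lambda\in X^+$. Hence it sends $L(\lambda)$ to $\IC_{\lambda+\rho}$ and $T(\lambda)$ to $\cT_{\lambda+\rho}$.
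\end{Theorem}

For the second model, we identify the Coxeter group $W_p$ with the affine Weyl group of $H$. When $\chi=0$, we label the cells in the neutral component $\Gr^\circ$ by $W^+$, writing $Y_x$ and $Y^x$ for the cells attached to the coset $x^{-1}W$. Then $d(x)=\ell(x)$, the order $\preceq$ is the Bruhat order $\leq$, the cell $Y_e=\{o_e\}$ is the base point, and $Y^e$ is open. Let $\cP_0^\circ\subseteq\cP_0$ consist of the sheaves supported on $\Gr^\circ$. For $\lambda\in C_p\cap X$, let $\Rep_\lambda(G)$ be the direct summand of $\Rep(G)$ with simple objects $L(x\Cdot\lambda)$, $x\in W^+$.

\begin{Theorem}[Bezrukavnikov--Riche \cite{BR}]\label{thm:FM}
If \eqref{eq:p} holds, then there is an equivalence of abelian categories $\Phi_0\colon\Rep_0(G)\to\cP_0^\circ$ which sends $L(x\Cdot0)$ to $\IC_x$ for all $x\in W^+$.
\end{Theorem}

Both sides are highest weight categories for the Bruhat order. So $\Phi_0$ also matches the standard, the costandard and the indecomposable tilting objects.

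\section{Multiplicity functors}\label{sec:functors}

In this section, $\chi$ is either of the two characters. We begin with the local form of an object of $\cP_\chi$.

\begin{Lemma}\label{lem:slice}
For $z\in X$, the assignment $\cF\mapsto\cF^z\coloneqq\cF|_{Y^z}[-d(z)]$ is an exact functor from $\cP_\chi$ to perverse sheaves on $Y^z$. There is a local system $\cE_z$ of rank one on $O_z$ and an isomorphism
\[ \cF|_{O_z}\cong\cE_z\otimes\big(\kk_{Y_z}[d(z)]\boxtimes\cF^z\big) \]
that is natural in $\cF$. If $z\in X_\chi$, then $\cE_z|_{Y_z}\cong\cL_z$.
\end{Lemma}
\begin{proof}
The action map $J_z^+\times Y^z\to O_z$ is an isomorphism by (G2). By equivariance, the pullback of $\cF$ along it is naturally isomorphic to $\chi^*\cL_{\mathrm{AS}}\boxtimes\cF|_{Y^z}$. Let $\cE_z$ be the pullback of $\cL_{\mathrm{AS}}$ along $a\cdot\xi\mapsto\chi(a)$. The displayed isomorphism then follows from the last sentence of Lemma \ref{lem:chart}. The functor $\cE_z\otimes(\kk_{Y_z}[d(z)]\boxtimes-)$ is t-exact and kills no non-zero object. Hence $\cF^z$ is perverse, and it is exact in $\cF$.
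\end{proof}

For the rest of the section, we fix $y\in X_\chi$ and write $j\colon Y^y\to\Gr$ for the inclusion.

\begin{Definition}
For $\cF$ in $\cP_\chi$, we set $\Psi^y(\cF)=j_{!*}(\cF^y)$.
\end{Definition}

The perverse sheaf $\Psi^y(\cF)$ is usually not equivariant, but its support is contained in that of $\cF$.

\begin{Proposition}\label{prop:exact}
For $\cF$ in $\cP_\chi$, the canonical map $\theta_\cF\colon j_!\cF^y\to j_*\cF^y$ is a morphism of perverse sheaves. Let $\Theta$ be one of the five functors that send $\cF$ to the source, the target, the kernel, the cokernel or the image $\Psi^y(\cF)$ of $\theta_\cF$.
\begin{enumerate}
\item The functor $\Theta$ is exact.
\item For $x\in X_\chi$, there are perverse sheaves $\cG$ and $\cG'$ on $Y_x$ with $\Theta(\Delta_x)\cong i_{x!}\cG$ and $\Theta(\nabla_x)\cong i_{x*}\cG'$.
\item For every tilting object $\cT$ of $\cP_\chi$, we have $\HH^i(\Theta(\cT))=0$ for $i\neq0$.
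\end{enumerate}
\end{Proposition}
\begin{proof}
Let $z\in X$. By Lemma \ref{lem:chart}, the restriction of $j$ over $O_z$ is $\iota\times\id_{Y^z}$, where $\iota\colon Y_z\cap Y^y\to Y_z$ is the inclusion. The source of $\iota$ is empty, or else smooth and affine of dimension $d=d(z)-d(y)$. By (P1), the canonical map $\theta_z\colon\iota_!\kk[d]\to\iota_*\kk[d]$ is a morphism of perverse sheaves. By Lemma \ref{lem:slice}, the restriction of $\cF^y$ to $Y^y\cap O_z$ is $\cE_z\otimes(\kk[d]\boxtimes\cF^z)$. So (P2) and the projection formula identify $\theta_\cF|_{O_z}$ with $\cE_z\otimes(\theta_z\boxtimes\id_{\cF^z})$. This proves the first assertion. As $\boxtimes$ is exact, we also obtain an isomorphism
\begin{equation}\label{eq:local}
\Theta(\cF)|_{O_z}\cong\cE_z\otimes(\cG_z\boxtimes\cF^z),
\end{equation}
natural in $\cF$, where $\cG_z$ is the source, target, kernel, cokernel or image of $\theta_z$. The right hand side is exact in $\cF$, and exactness can be checked on an open cover. This proves (1).

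For (2), set $\partial=\overline{Y_x}\setminus Y_x$, so that $\partial\cap O_z=Y_z\times(\partial\cap Y^z)$. The $*$-restriction of $\Delta_x$ to $\partial$ is zero. By Lemma \ref{lem:slice}, the same is true for the $*$-restriction of $(\Delta_x)^z$ to $\partial\cap Y^z$, and then by \eqref{eq:local} for that of $\Theta(\Delta_x)$ to $\partial$. Now $\Theta(\Delta_x)$ is a perverse sheaf supported on $\overline{Y_x}$. Its restriction $\cG$ to the open subset $Y_x$ is therefore perverse, and $\Theta(\Delta_x)\cong i_{x!}\cG$. The same argument with $!$-restrictions, which is permitted by (P2), applies to $\nabla_x$.

Since $Y_x$ is affine, (2) and (P1) give $\HH^i(\Theta(\Delta_x))=0$ for $i<0$ and $\HH^i(\Theta(\nabla_x))=0$ for $i>0$. A tilting object has both a $\Delta$-filtration and a $\nabla$-filtration, so (3) follows from (1).
\end{proof}

\begin{Proposition}\label{prop:delta}
For $x\in X_\chi$, we have $\dim\HH^0(\Psi^y(\cT_x))=\delta_{x,y}$.
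\end{Proposition}
\begin{proof}
We have $\overline{Y_y}\cap Y^y=\{o_y\}$, so $(\cT_y)^y$ is the skyscraper sheaf $\kk$ at $o_y$. This settles the case $x=y$.

Now let $x\neq y$ and write $\cT=\cT_x$. Apply Proposition \ref{prop:exact}(3) to the terms of the short exact sequences
\[ 0\to\ker\theta_\cT\to j_!\cT^y\to\Psi^y(\cT)\to0\qquad\text{and}\qquad0\to\Psi^y(\cT)\to j_*\cT^y\to\operatorname{coker}\theta_\cT\to0 . \]
It shows that $\HH^0(\Psi^y(\cT))$ is the image of the map
\begin{equation}\label{eq:forget}
H_c^0(Y^y,\cT^y)\longrightarrow H^0(Y^y,\cT^y),
\end{equation}
and that $H_c^i(Y^y,\cT^y)$ and $H^i(Y^y,\cT^y)$ vanish for $i\neq0$.

We choose an action of $\Gm$ on $\Gr$ that contracts $Y^y$ to $o_y$. For $\chi=0$, let $c\in\Gm$ act by
\[ g(t)\longmapsto\rho(c)^{-1}g(c^{-h}t)\rho(c), \]
which contracts $I^-$ to the identity. For $\chi=\chi_{\mathrm{Wh}}$, let $c$ act by $g(t)\mapsto g(c^{-1}t)$. This contracts $J$, and $Y^y=J\cdot o_y$ because $U^-$ fixes $o_y$ when $y$ is dominant. In both cases, the action fixes all points $o_z$ and preserves $I$, $I^-$ and $\chi$. So all standard objects are $\Gm$-equivariant, and (P3) applies to $\cT^y$. It identifies \eqref{eq:forget} with the canonical map $i^!\cT^y\to i^*\cT^y$, where $i$ is the inclusion of $o_y$ in $Y^y$, and it shows that both complexes are concentrated in degree zero.

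By Lemma \ref{lem:slice} for $z=y$, tensoring this map with $\cL_y[d(y)]$ gives the canonical map $i_y^!\cT\to i_y^*\cT$. Suppose that it is non-zero. By adjunction, there are morphisms $\Delta_y\to\cT\to\nabla_y$ whose composition is non-zero on $Y_y$. We extend the first and lift the second to morphisms $\cT_y\to\cT\to\cT_y$. Their composition is a non-zero scalar on $Y_y$. It is therefore not nilpotent, and so it is invertible. Hence $\cT_y$ is a direct summand of $\cT_x$, a contradiction.
\end{proof}

Since $\Psi^y$ is exact, we may apply it termwise to bounded complexes in $\cP_\chi$.

\begin{Theorem}\label{thm:general}
For every object $\cF$ of $D^b(\cP_\chi)$, every $y\in X_\chi$ and every $i\in\Z$, we have
\[ [\Cmin(\cF)_i:\cT_y]_\oplus=\dim\HH^i(\Psi^y(\cF)). \]
\end{Theorem}
\begin{proof}
Write $C=\Cmin(\cF)$. By exactness, $\Psi^y(\cF)\cong\Psi^y(C)$. Filtering $\Psi^y(C)$ by its stupid truncations gives a spectral sequence
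\[ E_1^{a,b}=\HH^b(\Psi^y(C_a))\ \Longrightarrow\ \HH^{a+b}(\Psi^y(\cF)). \]
By Propositions \ref{prop:exact} and \ref{prop:delta}, it is concentrated in the row $b=0$, and $\dim E_1^{a,0}=[C_a:\cT_y]_\oplus$. It remains to show that the differential in this row is zero. Only the components $\cT_y\to\cT_y$ of the differential of $C$ can contribute. They are not invertible because $C$ is minimal, so they are nilpotent. Hence they act by zero on the one-dimensional space $\HH^0(\Psi^y(\cT_y))$.
\end{proof}

\section{Weyl modules and simple modules}\label{sec:simple}

We now compute the values of $\Psi^y$ on simple objects and standard objects.

\begin{Lemma}\label{lem:values}
For $x,y\in X_\chi$, we have $\Psi^y(\IC_x)\cong\IC(R_x^y,\cL_x)$ and $\Psi^y(\Delta_x)\cong i_{x!}\,\IC(A_x^y,\cL_x)$.
\end{Lemma}
\begin{proof}
All four objects are zero unless $y\preceq x$, which we now assume. Then $\IC_x|_{O_y}$ is a simple perverse sheaf, and Lemma \ref{lem:slice} shows that $(\IC_x)^y$ is simple as well. It is supported on $\overline{Y_x}\cap Y^y$, and its restriction to the open subset $Y_x\cap Y^y$ is $\cL_x[d(x)-d(y)]$. So it is the intermediate extension of this shifted local system. The first isomorphism follows from the transitivity of intermediate extension.

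The kernel of $\Delta_x\to\IC_x$ is supported on $\overline{Y_x}\setminus Y_x$, and so is its image under $\Psi^y$. By exactness, $\Psi^y(\Delta_x)$ and $\Psi^y(\IC_x)$ have the same restriction to $Y_x$, namely $\IC(A_x^y,\cL_x)$. Proposition \ref{prop:exact}(2) gives the second isomorphism.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $p$ be any prime and let $\chi=\chi_{\mathrm{Wh}}$. For every $M$ in $\Rep(G)$, all $\lambda,\mu\in X^+$ and all $i\in\Z$, we have
\begin{align*}
[\Cmin(M)_i:T(\mu)]_\oplus&=\dim\HH^i\big(\Psi^{\mu+\rho}(\Phi(M))\big),\\
[\Cmin(L(\lambda))_i:T(\mu)]_\oplus&=\dim \IH^i\big(R_{\lambda+\rho}^{\mu+\rho},\cL_{\lambda+\rho}\big),\\
[\Cmin(\Delta(\lambda))_i:T(\mu)]_\oplus&=\dim \IH^i_c\big(A_{\lambda+\rho}^{\mu+\rho},\cL_{\lambda+\rho}\big).
\end{align*}
\end{Theorem}
\begin{proof}
The equivalence $\Phi$ of Theorem \ref{thm:IW} sends $\Cmin(M)$ to $\Cmin(\Phi(M))$. So the first formula is Theorem \ref{thm:general}, and the other two follow from it by Lemma \ref{lem:values}.
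\end{proof}

\begin{Remark}
Taking Euler characteristics in the third formula gives the inverse of the matrix of Weyl filtration multiplicities of the modules $T(\mu)$, in every characteristic. By \cite[Lemma 2.15]{Gruber}, the second formula shows that the good filtration dimension of $L(\lambda)$ is the highest degree in which one of the groups $\IH^i(R_{\lambda+\rho}^{\mu+\rho},\cL_{\lambda+\rho})$ is non-zero.
\end{Remark}

\begin{Example}
The varieties in Theorem \ref{thm:main} do not depend on $p$, and the smallest case shows how $p$ enters. Let $G=\mathrm{SL}_2$, $\lambda=n\geq2$ and $\mu=n-2$, and take $q\nmid n$. The cell $Y_{n+1}$ consists of the lattices spanned by $(t^{n+1},0)$ and $(a_0+a_1t+\cdots+a_nt^n,1)$, and $\cL_{n+1}$ is the pullback of $\cL_{\mathrm{AS}}$ along $a_0$. The surface $A=A_{n+1}^{n-1}$ is the closure of the set of geometric progressions $(a_0,\ldots,a_n)$. So $A=\mathbb A^2/\mu_n$ with $a_i=u^{n-i}w^i$. If $p\nmid n$, then $\IC(A,\kk)=\kk_A[2]$ and $a_{0!}\kk_A$ is a shifted constant sheaf, so all groups $\IH_c^i(A,\cL_{n+1})$ vanish. If $p\mid n$, then $\kk_A[2]$ has the skyscraper sheaf at the vertex as a second composition factor, and the Euler characteristic of $\IH_c^\bullet(A,\cL_{n+1})$ becomes $-1$. This agrees with the fact that $\Delta(n-2)$ is a Weyl factor of $T(n)$ exactly when $p\mid n$.
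\end{Example}

For regular weights, we use the second model.

\begin{Theorem}\label{thm:regular}
Suppose that \eqref{eq:p} holds. For $\lambda\in C_p\cap X$, $x,y\in W^+$ and $i\in\Z$, we have
\[ [\Cmin(L(x\Cdot\lambda))_i:T(y\Cdot\lambda)]_\oplus=\dim\IH^i(R_x^y,\kk),\qquad [\Cmin(\Delta(x\Cdot\lambda))_i:T(y\Cdot\lambda)]_\oplus=\dim\IH^i_c(A_x^y,\kk). \]
Moreover, every object $M$ of $D^b(\Rep_0(G))$ satisfies
\begin{equation}\label{eq:hyper}
[\Cmin(M)_i:T(0)]_\oplus=\dim\HH^i(\Phi_0(M)).
\end{equation}
\end{Theorem}
\begin{proof}
The translation functor $\Rep_0(G)\to\Rep_\lambda(G)$ is an equivalence that preserves the labels of Weyl modules and induced modules \cite[II.7.9--11]{Jantzen}, so we may take $\lambda=0$. The first two formulas then follow from Theorems \ref{thm:FM} and \ref{thm:general} and Lemma \ref{lem:values}, with $\chi=0$. The open cell $Y^e$ meets the support of every simple object of $\cP_0^\circ$. So no object of $\cP_0^\circ$ has a non-zero subobject or quotient supported on the complement of $Y^e$. This means that $\Psi^e(\cF)\cong\cF$, naturally in $\cF$, and \eqref{eq:hyper} follows.
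\end{proof}

\begin{Remark}
In \cite{GruberLinkage}, a module is called \emph{singular} if all terms of its minimal tilting complex are negligible. By \eqref{eq:hyper}, the singular modules in $\Rep_0(G)$ correspond to the perverse sheaves with vanishing hypercohomology.
\end{Remark}

\section{Applications}\label{sec:applications}

Throughout this section, we assume \eqref{eq:p}, we take $\chi=0$, and we identify $\Rep_0(G)$ with $\cP_0^\circ$.

\subsection{The upper bound and Lusztig's formula}

Recall the polynomials $a_{z,x}$, $b_{z,y}$ and $c_{x,y}$ from the introduction. By adjunction,
\begin{equation}\label{eq:stalk}
a_{z,x}=\sum_i\dim\mathcal H^{-\ell(z)-i}(\IC_x)_{o_z}\cdot v^i .
\end{equation}
Let us call $x\in W^+$ \emph{even} if $a_{z,x}\in v^{\ell(x)-\ell(z)}\Z[v^{\pm2}]$ for all $z$. As $\IC_x$ is self-dual, this says that $\IC_x$ is a parity complex in the sense of \cite{JMW}. We recall three facts from \cite[Section 2.2]{JMW}. For parity complexes $\cF$ and $\cG$ on a locally closed union of cells, we have $\dim\Hom(\cF,\cG)=\sum_z\dim\Hom(i_z^*\cF,i_z^!\cG)$. Restriction of such morphisms to an open union of cells is surjective. Finally, an indecomposable parity complex is supported on the closure of a single cell, and this cell determines it up to shift. The second fact implies the following.
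\begin{description}[labelindent=.2cm]
\item[(S)] Let $V$ be a non-empty open union of cells in $\overline{Y_x}$ such that $\IC_x|_V$ is a parity complex. Then $\IC_x|_V$ is a direct summand of every parity complex on $V$ that restricts to $\kk[\ell(x)]$ on $Y_x$.
\end{description}
Indeed, the identity on $Y_x$ extends to morphisms in both directions, and $\End(\IC_x|_V)=\kk$.

The next lemma is well known; see \cite{CPS} and \cite[Chapter II.C]{Jantzen}. We include the argument because our order ideals need not lie in the Jantzen region.

\begin{Lemma}\label{lem:Lusztig}
For a finite order ideal $\Gamma\subseteq W^+$, the following are equivalent:
\begin{enumerate}
\item every $x\in\Gamma$ is even;
\item $a_{z,x}=m_{z,x}$ for all $x,z\in\Gamma$;
\item Lusztig's formula holds for every $x\in\Gamma$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By induction, it suffices to prove the equivalence for a single element $x\neq e$, assuming all three conditions for the elements below $x$. Setting $v=-1$ shows that (2) implies (3).

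Let $M_z$ and $\underline M_z$ be the standard basis and the Kazhdan--Lusztig basis of the spherical module \cite[Section 3]{Soergel}, and set $\ch\cF=\sum_{z,i}\dim\Hom(\cF,\nabla_z[i])\,v^iM_z$. Choose a simple reflection $s$ with $xs<x$, and let $\cB$ be the convolution of $\IC_{xs}$ with the simple perverse sheaf on the Schubert curve of $s$ in the affine flag variety. As usual, $\cB$ is a self-dual parity complex with
\[ \ch\cB=\underline M_{xs}\,\underline H_s=\underline M_x+\sum_{z<x}r_z\underline M_z,\qquad r_z\in\Z_{\geq0}, \]
where $\underline H_s$ is the Kazhdan--Lusztig generator. No negative powers of $v$ occur here, so $\cB$ is perverse. The formula for morphisms between parity complexes gives $\dim\Hom(\IC_z,\cB)=r_z$ for $z<x$.

If (3) holds, then $\cB$ has the composition factor $\IC_x$ once and each $\IC_z$ exactly $r_z$ times. So $\IC_x$ is the quotient of $\cB$ by a subobject $\bigoplus_z\IC_z^{\oplus r_z}$. By duality, $\IC_x$ is also a subobject, hence a direct summand, and (1) follows. If (1) holds, then $\IC_x$ is a direct summand of $\cB$ by (S). The complement is a perverse parity complex, hence a direct sum of objects $\IC_z$ with $z<x$. Thus $\ch\IC_x\in\underline M_x+\sum_{z<x}\Z\,\underline M_z$. As $a_{z,x}\in v\Z[v]$ for $z<x$, we get $\ch\IC_x=\underline M_x$, which is (2).
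\end{proof}

The main step is to show that parity vanishing is necessary for sharpness.

\begin{Proposition}\label{prop:even}
An element $x\in W^+$ is even if and only if the pair $(x,e)$ is sharp.
\end{Proposition}
\begin{proof}
Since $A_z^e=Y_z$, Theorem \ref{thm:regular} gives $b_{z,e}=v^{\ell(z)}$. By \eqref{eq:stalk}, the coefficient of $v^i$ in $\overline{a_{z,x}}\cdot b_{z,e}$ is then $\dim H_c^i(Y_z,\IC_x)$. Set $\cF=\IC_x[-\ell(x)]$. In view of \eqref{eq:hyper}, the pair $(x,e)$ is sharp if and only if
\begin{equation}\label{eq:degenerate}
\dim\HH^\bullet(\cF)=\sum_{z\leq x}\dim H_c^\bullet(Y_z,\cF).
\end{equation}
If $x$ is even, then all groups on the right lie in even degrees and \eqref{eq:degenerate} holds.

Suppose that $x$ is not even, and let $z<x$ be maximal such that $\cF$ has a non-zero stalk of odd degree at $o_z$. The set $V=\bigcup_{z\leq w\leq x}Y_w$ is open in $\overline{Y_x}$. Write $i\colon Y_z\to V$ for the closed embedding and $u\colon V'\to V$ for its open complement. We will show that the restriction map
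\begin{equation}\label{eq:restriction}
H_c^n(V,\cF)\longrightarrow H_c^n(Y_z,\cF)
\end{equation}
is zero for odd $n$. As the target is non-zero for some odd $n$, this gives
\[ \dim H_c^\bullet(V,\cF)<\dim H_c^\bullet(V',\cF)+\dim H_c^\bullet(Y_z,\cF). \]
Total dimensions are subadditive for open-closed decompositions, so \eqref{eq:degenerate} then fails.

Let $\pi\colon B\to\overline{Y_x}$ be a Bott--Samelson resolution and let $\cB=\pi_*\kk_B$. Its stalks and costalks lie in even degrees \cite[Section 4.1]{JMW}. We first recall why the restriction map from $H^\bullet(B,\kk)$ to the stalk $\mathcal H^\bullet(\cB)_{o_z}$ is surjective; compare \cite{FW}. The product of the maximal torus of $H$ with the loop rotation group has finitely many fixed points on $B$. Choose a cocharacter with the same fixed points that contracts $O_z\cap\overline{Y_x}$ to $o_z$. Then $O_z\cap\overline{Y_x}$ is the set of points of $\overline{Y_x}$ with limit $o_z$. So the complement of $\pi^{-1}(O_z)$ in $B$ is a closed union of Bia{\l}ynicki-Birula cells, and the cohomology of $B$ with supports in it lies in even degrees. By (P3), we have $H^\bullet(\pi^{-1}(O_z),\kk)\cong\mathcal H^\bullet(\cB)_{o_z}$, which also lies in even degrees. The surjectivity follows from the long exact sequence.

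Consequently, $H^\bullet(V,\cB)\to H^\bullet(Y_z,i^*\cB)\cong\mathcal H^\bullet(\cB)_{o_z}$ is surjective. As $\cB$ is self-dual up to shift, the map $H_c^\bullet(Y_z,i^!\cB)\to H_c^\bullet(V,\cB)$ is injective. Its target lies in even degrees. So the triangle $i_*i^!\cB\to\cB\to u_*u^*\cB$ on $V$ shows that $H_c^n(V,u_*u^*\cB)=0$ for odd $n$. By the maximality of $z$ and by (S), the complex $u^*\cF$ is a direct summand of $u^*\cB$. Hence
\[ H_c^n(V,u_*u^*\cF)=0\qquad\text{for odd }n. \]
By Deligne's formula for intermediate extensions, $i^*\cF$ is a truncation of $i^*u_*u^*\cF$. It is even a direct summand, because a complex with constant cohomology sheaves on an affine space is a direct sum of shifted constant sheaves. So $H_c^n(Y_z,\cF)\to H_c^n(Y_z,u_*u^*\cF)$ is injective. Its composition with \eqref{eq:restriction} factors through $H_c^n(V,u_*u^*\cF)$. Therefore \eqref{eq:restriction} is zero for odd $n$.
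\end{proof}

\begin{Theorem}\label{thm:sharp}
Let $\Gamma\subseteq W^+$ be a finite order ideal.
\begin{enumerate}
\item The pairs $(x,e)$ are sharp for all $x\in\Gamma$ if and only if Lusztig's formula holds for all $x\in\Gamma$.
\item All pairs in $\Gamma\times\Gamma$ are sharp if and only if $a_{z,x}=m_{z,x}$ and $b_{z,y}=n^{z,y}$ for all $x,y,z\in\Gamma$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Part (1) combines Proposition \ref{prop:even} with Lemma \ref{lem:Lusztig}. In part (2), the Kazhdan--Lusztig formulas imply sharpness by \cite[Corollary 3.4]{Gruber}.

Conversely, suppose that all pairs in $\Gamma\times\Gamma$ are sharp. Then $a_{z,x}=m_{z,x}$ by Proposition \ref{prop:even} and Lemma \ref{lem:Lusztig}. So $\sum_z\overline{m_{z,x}}\cdot b_{z,y}$ equals $c_{x,y}$, which is bar-invariant by Theorem \ref{thm:regular} and Poincar\'e duality. The polynomial $\sum_z\overline{m_{z,x}}\cdot n^{z,y}$ is bar-invariant too. To see this, let $N_z$ and $\underline N_z$ be the standard basis and the Kazhdan--Lusztig basis of the anti-spherical module. The semilinear map with $v\mapsto-v^{-1}$ and $M_z\mapsto N_z$ commutes with the bar involutions \cite[Section 3]{Soergel}, and the coefficient of $\underline N_y$ in the image of $\underline M_x$ is the polynomial in question, up to sign. Fix $y$ and assume by induction that $b_{z,y}=n^{z,y}$ for $z<x$. Subtracting the two polynomials shows that $b_{x,y}-n^{x,y}$ is bar-invariant. But $\Delta(x\Cdot0)$ has a finite tilting coresolution that starts with $T(x\Cdot0)$, so $b_{x,y}\in\delta_{x,y}+v\Z[v]$. The same holds for $n^{x,y}$, and we conclude that $b_{x,y}=n^{x,y}$.
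\end{proof}

By \cite{Williamson}, Lusztig's formula can fail for restricted weights when $p$ is exponentially large in the rank. For large weights, the upper bound is strict however large $p$ is.

\begin{Corollary}\label{cor:strict}
Let $\beta\in Q\cap X^+$ be non-zero and let $x\in W^+$ satisfy $x\Cdot0=p^2\beta$. Then $(x,e)$ is not sharp.
\end{Corollary}
\begin{proof}
Set $\gamma=p\beta$. As $\dim L(\gamma)=\dim L(\beta)<\dim\Delta(\gamma)$, there is a dominant weight $\gamma'<\gamma$ with $\Ext_G^1(L(\gamma),L(\gamma'))\neq0$. The Frobenius twist of a non-split extension does not split, so $\Ext^1_G(L(p\gamma),L(p\gamma'))\neq0$. This group embeds into $\Ext_G^1(L(p\gamma),\nabla(p\gamma'))$, because $L(p\gamma)$ is not a composition factor of $\nabla(p\gamma')$. The weights $p\gamma$ and $p\gamma'$ correspond to the translations by $\gamma,\gamma'\in Q$, and these have even length. So $x$ is not even, and Proposition \ref{prop:even} applies.
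\end{proof}

\subsection{The quotient by negligible tilting modules}

Recall that $\cD=D^b(\Rep(G))$ and that $\cN$ is the thick subcategory generated by the modules $T(\mu)$ with $\mu\notin C_p$. For $m\geq0$, let $Z_m\subseteq\Gr^\circ$ be the union of the cells of dimension at most $m$. Let $\cD_m\subseteq D^b(\cP_0^\circ)$ consist of the complexes supported on $Z_m$. This is the bounded homotopy category of the tilting objects with summands $\cT_y$, $\ell(y)\leq m$. We set $\cN_m=\cN\cap\cD_m$ and $\overline\cD_m=\cD_m/\cN_m$. By \eqref{eq:hyper}, an object of $\cD_m$ lies in $\cN_m$ if and only if its hypercohomology vanishes, and in that case all terms of its minimal tilting complex are negligible. The trivial module corresponds to the skyscraper sheaf $\delta=\cT_e$.

\begin{Lemma}\label{lem:connective}
Let $n\in\Z$ and let $\cG$ be an object of $\cD_m$ with $\HH^j(\cG)=0$ for all $j\leq n$. Then $\Hom_{\overline\cD_m}(\cG,\delta[-i])=0$ for all $i\leq n$.
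\end{Lemma}
\begin{proof}
By \eqref{eq:hyper}, the summand $\delta$ occurs in $\Cmin(\cG)$ only in degrees $j>n$. So in $\overline\cD_m$, the object $\cG$ is an iterated extension of objects $\delta[-j]$ with $j>n$. It therefore suffices to show that every morphism $f\colon\delta\to\delta[l]$ in $\overline\cD_m$ with $l>0$ is zero.

Write $f=g\circ s^{-1}$, where $s\colon\cF\to\delta$ lies in a triangle $\cF\to\delta\to N$ and $N$ is a bounded complex of negligible tilting objects. The morphism $\delta\to N$ is represented by a chain map, which factors through the subcomplex $N_{\geq0}$ of terms in non-negative degrees. Complete $\delta\to N_{\geq0}$ to a triangle $\cF'\to\delta\to N_{\geq0}$. Then $\cF'\to\delta$ factors through $s$ and is invertible in $\overline\cD_m$, so we may replace $\cF$ by $\cF'$. Now $\cF'$ is a complex of tilting objects in non-negative degrees. It has no non-zero chain map to $\delta[l]$, so $g=0$.
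\end{proof}

Next we approximate $\delta$ by complexes that are built from constant sheaves.

\begin{Lemma}\label{lem:path}
Let $m'\geq m>n\geq0$. There is a complex $\cK$ in the triangulated category generated by $\kk_{Z_{m'}}$, together with a morphism $\varepsilon\colon\cK\to\delta$, with the following properties.
\begin{enumerate}
\item We have $\mathcal H^i(\cK)_{o_e}\cong H^i(\Omega^2K,\kk)$ for all $i\leq n$.
\item For $l\in\{m,m'\}$, the map $H^j(Z_l,\cK)\to\HH^j(\delta)$ induced by $\varepsilon$ is bijective for all $j\leq n+1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The projective varieties $Z_l$, their pavings by affine spaces and the point $Z_0=\{o_e\}$ are defined over $\Z$ \cite{Faltings}. Let $S\subseteq\C$ be a strict henselization of $\Z_{(q)}$. Because of the pavings, the pullback maps
\[ H^\bullet(Z_{l},\kk)\longleftarrow H^\bullet(Z_{l,S},\kk)\longrightarrow H^\bullet(Z_l(\C),\kk) \]
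are isomorphisms. So pullback identifies the triangulated categories generated by the constant sheaves on these three spaces, compatibly with cohomology and with restriction to smaller $Z_l$; compare \cite[Section 6.1]{BBD}. A morphism $\cK\to\delta$ is the same as a morphism $\cK|_{Z_0}\to\kk$. Hence we may construct $\cK$ and $\varepsilon$ over $\C$, in the classical topology.

The space $\Gr^\circ(\C)$ is homotopy equivalent to $\Omega K$ \cite[Section 8.6]{PS}. It is simply connected and of finite type, so $\Omega^2K$ is connected and has finite-dimensional cohomology in each degree. Let $\pi\colon P\to\Gr^\circ(\C)$ be the fibration of paths starting at $o_e$. Its total space is contractible and its fibre is $\Omega^2K$. Let $\cK_\infty$ be the complex of sheaves on $Z_{m'}(\C)$ associated with the presheaf of singular cochains $V\mapsto C^\bullet(\pi^{-1}(V),\kk)$. Its cohomology sheaves are constant, with stalks $H^i(\Omega^2K,\kk)$, and its hypercohomology on $Z_l(\C)$ is the cohomology of $P_l=\pi^{-1}(Z_l(\C))$.

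The cohomology of the pair $(\Gr^\circ(\C),Z_l(\C))$ vanishes in degrees at most $2l+1$. By the Serre spectral sequence, so does that of $(P,P_l)$. Thus $P_l$ has the cohomology of a point in degrees at most $2l$, and $2l\geq n+1$ for $l\in\{m,m'\}$. Set $\cK=\tau_{\leq n}\cK_\infty$, and let $\varepsilon$ be given by restricting cochains to the constant path. Then (1) holds. The map $H^j(Z_l(\C),\cK)\to H^j(P_l,\kk)$ is bijective for $j\leq n$ and injective for $j=n+1$, which proves (2).
\end{proof}

\begin{Theorem}\label{thm:loop}
For $\lambda,\mu\in C_p\cap X$ and $i\in\Z$, we have
\[ \Hom_{\cD/\cN}\big(L(\lambda),L(\mu)[-i]\big)\cong\begin{cases}H_i(\Omega^2K,\kk)&\text{if }\lambda=\mu,\\0&\text{otherwise}.\end{cases} \]
For $\lambda=\mu$, the generating function of the dimensions is
\[ \prod_{j=1}^r\prod_{n\geq0}\frac{1+v^{2\kappa_jp^n-1}}{1-v^{2\kappa_jp^{n+1}-2}} . \]
\end{Theorem}
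\begin{proof}
The linkage principle decomposes $\cD$, $\cN$ and $\cD/\cN$ into orthogonal summands. This settles the case $\lambda\neq\mu$, and translation functors reduce the case $\lambda=\mu$ to $\lambda=0$. A fraction, and an equivalence between two fractions, involves only finitely many objects. So the space to be computed is
\[ \varinjlim_m\Hom_{\overline\cD_m}(\delta,\delta[-i]). \]

Choose $m'\geq m>n\geq\max\{i,0\}$, and let $\cK$ and $\varepsilon$ be as in Lemma \ref{lem:path}. For $l\in\{m,m'\}$, let $\cK_l$ be the restriction of $\cK$ to $Z_l$, and let $\cG_l$ be the cone of the induced morphism $\varepsilon_l\colon\cK_l\to\delta$. By Lemma \ref{lem:path}(2), we have $\HH^j(\cG_l)=0$ for $j\leq n$. By Lemma \ref{lem:connective}, there are no non-zero morphisms from $\cG_l$ to $\delta[-i]$ or to $\delta[1-i]$ in $\overline\cD_l$. So composition with $\varepsilon_l$ is an isomorphism
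\[ \Hom_{\overline\cD_l}(\delta,\delta[-i])\cong\Hom_{\overline\cD_l}(\cK_l,\delta[-i]). \]
For $N$ in $\cN_l$, we have $\Hom(\kk_{Z_l},N[j])=\HH^j(N)=0$ for all $j$. Hence $\cK_l$ is left orthogonal to $\cN_l$, and morphisms out of $\cK_l$ do not change on passing to the quotient. With Lemma \ref{lem:path}(1), this gives
\[ \Hom_{\overline\cD_l}(\cK_l,\delta[-i])\cong\Hom_{\cD_l}(\cK_l,\delta[-i])\cong\big(\mathcal H^i(\cK)_{o_e}\big)^*\cong H_i(\Omega^2K,\kk). \]
The morphism $\varepsilon_{m'}$ is the composition of $\varepsilon_m$ with the restriction map $\cK_{m'}\to\cK_m$, which is the identity on the stalk at $o_e$. Therefore the transition map from $m$ to $m'$ in the direct limit is bijective. This proves the first assertion.

Since $p>h$, the group $K$ is $p$-locally equivalent to the product of the spheres $S^{2\kappa_j+1}$ \cite{Serre,Kumpel}. For odd $p$, the mod $p$ homology of $\Omega^2S^{2\kappa+1}$ is the tensor product of an exterior algebra on generators of degrees $2\kappa p^n-1$ and a polynomial algebra on generators of degrees $2\kappa p^{n+1}-2$, for $n\geq0$ \cite[Part III]{CLM}. The product formula follows from the K\"unneth theorem.
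\end{proof}

\end{document}
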